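# Images of Artin groups in Hecke algebras over finite fields, without semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in positive characteristic, the image of the commutator subgroup of the Artin group in every simple module of the Hecke algebras of types $A$, $B$, $D$, $E$ and affine $ADE$, and of all Ariki–Koike algebras. For the finite-dimensional algebras we also determine the image modulo the radical. We assume only that the Hecke parameter avoids a few small orders, independently of the rank. The algebra need not be semisimple, and its other parameters are arbitrary. The classification of finite simple groups is not used.

## 1. Introduction

Let $k=\overline{\mathbb F}_p$, and let $\alpha\in k^\times$ have order $e$. We consider Hecke algebras with quadratic relation $(S-\alpha)(S+1)=0$. In type $B$ there is also the relation $(T-\beta)(T+1)=0$.

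### Known results

- Brunat and Marin [BM] and Brunat, Magaard and Marin [BMM] treated the braid group on $n$ strands, for $e>n$ and $e\notin\{2,3,4,5,6,10\}$.
- Esterle [E1] treated type $B_n$ for $e>n$, $e\notin\{1,\dots,6,8,10\}$, $\beta\neq1$, and $\beta\ne-\alpha^i$ for $|i|<n$. He treated type $D_n$ for $p$ odd and $e>2n$. His thesis [E2] deals with the other finite Coxeter types.
- In characteristic zero, Freedman, Larsen and Wang [FLW] found the closed images of the unitary Jones–Wenzl representations. Marin [M] found the Zariski closures for generic parameters.

These finite-field results all assume that the algebra is semisimple. The proofs in [BMM, E1, E2] combine the branching rule with a theorem of Guralnick and Saxl that rests on the classification of finite simple groups.

The introduction of [BMM] proposes two extensions: to other real or complex reflection groups, and to the non-semisimple case, which it calls "completely unexplored territory". I know of no later work on the non-semisimple case or on Ariki–Koike algebras over finite fields, except for particular modules such as the Burau representation.

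### Setting

Let $\Delta$ be a finite connected graph with at least one edge, which is either triangle-free or a triangle. This includes all finite and affine simply-laced Dynkin diagrams with an edge. Let $A$ be its Artin group, with generators $s_i$, and put $\Gamma=[A,A]$.

Put $\xi=-\alpha$, let $o$ be the order of $\xi$, and let
$$H_\Delta=kA/\big((s_i-1)(s_i-\xi)\big).$$
The usual generators are $S_i=-s_i$; this sign does not affect the image of $\Gamma$. Modules are finite-dimensional. Our standing hypothesis is

**(H)** $\quad o\ge5$, and $o\ge 6$ if $\Delta$ is a triangle.

The condition $o\geq5$ means $e\notin\{1,2,4,6\}$ for odd $p$, and $e\notin\{1,3\}$ for $p=2$.

A *reflection module* is a simple module on which $s_i-1$ has rank one. A simple module is *exterior* if it is $\Lambda^jW$, with $W$ a reflection module and $2\le j\le\dim W-2$. A simple module of dimension at least $2$ is *basic* if it is not exterior. The eigenvalue $\xi$ has multiplicity at least $3$ on an exterior module, so $W$ is itself basic. It therefore suffices to study basic modules.

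Put $F_0=\mathbb F_p(\alpha+\alpha^{-1})$. The group $\mathcal G=\mathrm{Gal}(k/F_0)\times\langle\dagger\rangle$ acts on isomorphism classes of modules $(V,\rho)$ as follows.

- On $V^\dagger$, the generator $s_i$ acts by $\xi\,{}^t\!\rho(s_i)^{-1}$.
- On $V^\sigma$, it acts by $\sigma(\rho(s_i))$ if $\sigma(\xi)=\xi$, and by $\xi\,\sigma(\rho(s_i))$ if $\sigma(\xi)=\xi^{-1}$.

Write $G_V=\rho(\Gamma)$. Our conventions are $SU_d(q)\subset SL_d(q^2)$ and $Sp_2=SL_2$.

### New results

**Theorem A.** *Let $V$ be basic of dimension $d$. Let $\mathbb F_q$ be the fixed field of $\{\sigma\in\mathrm{Gal}(k/F_0): V^\sigma\cong V\text{ or }V^\dagger\}$, and let $\mathrm{Fr}$ be the $q$-power map. Up to conjugacy in $GL(V)$, the group $G_V$ is:*

1. *$SL_d(q)$, if $V\not\cong V^\dagger$ and $V^{\mathrm{Fr}}\cong V$;*
2. *$SU_d(q)$, if $V\not\cong V^\dagger$ and $V^{\mathrm{Fr}}\cong V^\dagger$;*
3. *$Sp_d(q)$, if $V\cong V^\dagger$ and $\Gamma$ preserves no nonzero quadratic form;*
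4. *$\Omega^\pm_d(q)$ otherwise. Here $d\geq10$ is even, and the sign is $-$ exactly when $\alpha\notin\mathbb F_q$ and $d\equiv2\pmod4$.*

*There is one exception: if $d=2$, $o=5$ and $p$ is odd, then $G_V\cong SL_2(5)$.*

Modules in the same $\mathcal G$-orbit have the same kernel in $\Gamma$. There are no other relations between basic modules:

**Theorem B.** *If $V_1,\dots,V_m$ are basic and lie in distinct $\mathcal G$-orbits, then $\Gamma\to\prod G_{V_a}$ is surjective. In particular, if $\Delta$ has type $A$, $D$ or $E$, the image of $\Gamma$ in $H_\Delta/\operatorname{rad}H_\Delta$ is $\prod G_V$, with one factor for each orbit of basic modules.*

Now let $\hat A=\langle T,s_1,\dots,s_{n-1}\rangle$ be the Artin group of type $B_n$, with $n\ge3$, and put $\pi=Ts_1\cdots s_{n-1}$. By [KP], $\hat A=A\rtimes\langle\pi\rangle$, where $A$ is the Artin group of the $n$-cycle and $\pi$ rotates its generators. Hence $[\hat A,\hat A]=\Gamma$.

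The algebra $\mathcal H=k\hat A/((s_1-1)(s_1-\xi))$ is the affine Hecke algebra of $GL_n$. The Ariki–Koike algebras are its quotients $\mathcal H^f=\mathcal H/(f(T))$, where $f$ is a polynomial with $f(0)\ne0$.

**Theorem C.** *Assume (H) for the $n$-cycle. For every $f$, the image of $[\hat A,\hat A]$ in $\mathcal H^f/\operatorname{rad}\mathcal H^f$ is $\prod G_V$. Here $V$ runs over the basic summands of the restrictions to $A$ of the simple $\mathcal H^f$-modules, one from each $\mathcal G$-orbit.*

Section 5 makes the fields explicit in type $B$. Compared with [E1], these theorems:

- remove the bounds $e>n$ and $e>2n$;
- remove every condition on $\beta$, and allow $p=2$ in type $D$;
- allow $T$ to satisfy a polynomial of any degree.

They also correct two entries in the lists of [E1]; see Section 6.

**Scope.** We do not determine the normal $p$-subgroup of the image that lies in $1+\operatorname{rad}$. The answer is given in terms of the simple modules, whose dimensions and invariant forms we do not compute in general. Type $B_2$ is not considered. Some hypothesis like (H) is necessary: for $o=2,3,4$ and $p>3$, the two-dimensional module in type $A_2$ has solvable image.

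**Sources of the method.** Section 2 adapts the two-eigenvalue method of [FLW]; the root computation there goes back to Serre and Deligne (see [Se]). Square-zero elements of minimal rank come from Thompson's work on quadratic pairs [Th]. Proposition 4.3 is a direct proof of what we need from the theory of groups generated by long root elements; compare Kantor [Ka]. The use of Chevalley's theorem in Lemma 3.4 follows McCrimmon [Mc].

Besides standard facts on algebraic and classical groups [KL, St], we use two classical theorems.

- **Dickson** [Hu, II.8.27]. A finite irreducible subgroup of $PGL_2(k)$ is conjugate to some $PSL_2(p^a)$ or $PGL_2(p^a)$, or else is dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$ with Sylow $p$-subgroups of order at most $3$.
- **Wagner** [W]. If a finite primitive subgroup of $GL_3(k)$ is generated by semisimple pseudo-reflections of order greater than $3$, then, up to conjugacy, its projective image lies between $PSL_3(p^a)$ and $PGL_3(p^a)$, or between $PSU_3(p^a)$ and $PGU_3(p^a)$.

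## 2. The algebraic envelope

Let $V$ be simple of dimension $d\ge2$, and let $G=\rho(A)$, a finite group. We write $s_i$ for $\rho(s_i)=1+(\xi-1)e_i$. The idempotents $e_i$ are conjugate under $G$, and different from $0$ and $1$.

For an edge $\{i,l\}$ put $D=e_i-e_l$ and $C=1-e_i-e_l$. Then $CD=-DC$ and $C^2+D^2=1$. The braid relation is equivalent to
$$(\xi-1)^2D^3=(\xi^2-\xi+1)D.\tag{1}$$

If $o=6$, then $p\ge5$ and $D^3=0$. So $D$ generates an ideal $\mathfrak J$ with $\mathfrak J^3=0$ in the algebra generated by $e_i$ and $e_l$.

If $o\ne6$, then $e\ge5$, so the Hecke algebras of types $A_2$ and $A_3$ are semisimple. Besides two characters, the first has one simple module $U_2$, of dimension $2$. The second has two characters, the module $U_2$ with $s_1=s_3$, a three-dimensional reflection module $U_3$, and $U_3^\dagger$. The last two contain a character when restricted to type $A_2$.

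If $\Delta$ is triangle-free, all pairs $\{s_i,s_l\}$ attached to edges are conjugate. Indeed, for a path $i,l,j$, conjugation by $s_is_ls_j$ sends $(s_i,s_l)$ to $(s_l,s_j)$.

**Lemma 2.1.** *Let $\Delta$ be triangle-free and $d\geq3$.*

*(a) If $o\neq6$, the restriction of $V$ to some path $i,l,j$ contains $U_3$ or $U_3^\dagger$.*

*(b) There is $\theta\in\{1,\xi\}$ such that, for every edge $\{i,l\}$, the elements $s_i$ and $s_l$ have a common $\theta$-eigenvector.*

*Proof.* (a) Otherwise $s_i=s_j$ whenever $i$ and $j$ have a common neighbour. Then $V$ is determined by its restriction to one edge, and that restriction is simple. So $d\le2$, a contradiction.

(b) It suffices to treat one edge. Use (a) if $o\ne6$, and the subspace killed by $\mathfrak J$ if $o=6$. ∎

The proof of (a) also shows that, for triangle-free $\Delta$ and $o\ne6$, there is at most one simple module of dimension $2$.

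Put $\lambda_i(t)=1+(t-1)e_i$, and let $\mathbf G$ be the group generated by the tori $\lambda_i(k^\times)$. It is closed and connected, and it contains $G$. Being irreducible, it is reductive with scalar centre. Put $\mathbf S=[\mathbf G,\mathbf G]$, so that $G\subset k^\times\mathbf S$.

**Lemma 2.2.** *Every $G$-stable space of polynomial functions of degree $\le2$ on $\operatorname{End}V$ is $\mathbf G$-stable. In particular, if such a function vanishes on the $G$-conjugacy class of $N\in\operatorname{End}V$, it vanishes on the $\mathbf S$-class of $N$.*

*Proof.* The weights of $\lambda_i$ on these functions lie in $[-2,2]$. The elements $\xi^{-2},\dots,\xi^2$ are distinct. So a subspace stable under $s_i=\lambda_i(\xi)$ is stable under $\lambda_i(k^\times)$. ∎

**Proposition 2.3.** *If $V$ is basic, then $\mathbf S$ is $SL(V)$, or $Sp(V)$ with $d\ge4$, or $SO(V)$ with $d\ge10$ even. In the last two cases, the eigenspaces of $s_i$ are complementary totally isotropic, respectively totally singular, subspaces.*

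Here $SO(V)$ denotes the identity component of the orthogonal group of a quadratic form.

*Proof.* Choose a maximal torus and positive roots for which a given $\lambda=\lambda_i$ is dominant. Let $\mu$ be the highest weight of $V$. Since $\lambda$ has weights $0$ and $1$, we have $\langle\mu-w_0\mu,\lambda\rangle=1$.

For a fundamental weight $\omega$ of an irreducible root system, every simple root has a positive integer coefficient in $\omega-w_0\omega$. Also, $\mu$ is nontrivial on each simple factor of $\mathbf S$. So $\lambda$ takes the value $1$ on one simple root, numbered $b$, and $0$ on the others.

Thus $\lambda$ centralises all simple factors but one. Its conjugates generate $\mathbf G$, so $\mathbf S$ is simple. Moreover $\mu=\omega_a$ is fundamental, and the $b$-th coefficient of $\omega_a-w_0\omega_a$ is $1$. The tables of root systems give exactly these solutions:

- type $A_{m-1}$, with $a$ or $b$ in $\{1,m-1\}$;
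- type $C_m$ ($m\ge2$), with $(a,b)=(1,m)$;
- type $D_m$ ($m\ge5$), with $a=1$ and $b\in\{m-1,m\}$;
- type $B_m$ ($m\ge3$) or $D_m$ ($m\ge4$), with $V$ a spin or half-spin module and $b=1$, up to triality in $D_4$.

All these weights $\mu$ are minuscule, so $V$ is the usual module in every characteristic. The natural modules give the conclusion. We exclude the others, using the fact that two cocharacters with weights $\{0,1\}$ which agree modulo scalars are equal.

*Exterior powers.* Suppose $V=\Lambda^jW$, with $\dim W=m$ and $2\le j\le m-2$. Replacing $(W,j)$ by $(W^*,m-j)$ if necessary, we get $s_i=\Lambda^jr_i$, where $r_i$ is diagonalisable with eigenvalues $(\xi,1,\dots,1)$.

The $r_i$ satisfy the Artin relations up to scalars. A relation with scalar $c$ makes some $r_i$ conjugate to some $cr_l$, so $c=1$. The $r_i$ act irreducibly on $W$, since $V$ is simple. So $V$ is exterior, a contradiction.

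*Spin modules.* Using $\mathrm{Spin}_{2m+1}\subset\mathrm{Spin}_{2m+2}$, we may regard $V$ as a half-spin module for a quadratic space $W$ of even dimension at least $8$, with polar form $B$. Then $e_i$ is the action of a Clifford product $u_iv_i$, where $u_i,v_i$ are singular and $B(u_i,v_i)=1$.

The element $\xi u_iv_i+v_iu_i$ acts on $V$ as $s_i$. It acts on $W$ by the map $r_i$ which multiplies $u_i$ by $\xi$, multiplies $v_i$ by $\xi^{-1}$, and fixes $\langle u_i,v_i\rangle^\perp$. As above, the $r_i$ satisfy the Artin relations.

We show that the $r_i$ preserve a nonzero totally singular subspace. Then $G$ lies in the image of a proper parabolic subgroup, which is reducible on $V$, a contradiction.

If there are at most three distinct $r_i$, they fix pointwise a subspace of dimension at least $2$, and hence a nonzero singular vector. So assume that $\Delta$ is triangle-free and that the $r_i$ are not all equal. Since edges are conjugate, adjacent $r_i$ are distinct, and therefore do not commute.

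Clifford multiplication by $u_i$ kills the $\xi$-eigenspace of $s_i$, and multiplication by $v_i$ kills the $1$-eigenspace. Apply Lemma 2.1(b), exchanging the roles of $(u,\xi)$ and $(v,\xi^{-1})$ if necessary. We obtain $B(u_i,u_l)=0$ for every edge $\{i,l\}$.

Suppose $B(u_i,u_j)\ne0$ for non-adjacent $i,j$. Since $r_i$ and $r_j$ commute, $u_j\in kv_i$ and $u_i\in kv_j$. So $r_j=r_i^{-1}$, and a neighbour $l$ of $i$ must also be a neighbour of $j$. Then $u_l\perp u_i,v_i$, so $r_iu_l=u_l$. But $r_lr_i$ conjugates $r_l$ to $r_i$, so $r_lr_iu_l=\xi u_l$ is a $\xi$-eigenvector of $r_i$. This is impossible.

Hence the $u_i$ span a totally singular subspace, and every $r_i$ preserves it. ∎

## 3. Square-zero elements in finite linear groups

**Lemma 3.1.** *Let $H$ be a subdirect product of finite perfect groups $P_1,\dots,P_m$. If no simple quotient of $H$ factors through two different projections, then $H=\prod P_a$.*

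*Proof.* By induction, $H$ surjects onto $P_1\times\dots\times P_{m-1}$. If $H$ is proper, Goursat's lemma gives a simple quotient of $H$ that factors through both this product and $P_m$. It is nonabelian, so it factors through a single $P_a$ with $a<m$. ∎

Fix a finite field $L\subset k$ with $|L|\ge4$. Write $u^+(a)=1+aE_{12}$ and $u^-(a)=1+aE_{21}$.

**Lemma 3.2.** *Let $R=L[z]$ be a finite $L$-algebra generated by a unit $z$. Then $H=\langle u^+(L),u^-(zL)\rangle$ equals $SL_2(R)$.*

*Proof.* **$R$ is a field.** The group $H$ is irreducible, is generated by $p$-elements, and has a $p$-subgroup of order at least $4$. By Dickson's theorem it is conjugate to some $SL_2(p^a)$. Its traces include $2+zL$, so $R\subset\mathbb F_{p^a}$. Hence $H=SL_2(R)$.

**$R$ is local.** Write $R=E[\varepsilon]/(\varepsilon^m)$, with $E\supset L$ a field, $z=z_0+\varepsilon$, $z_0\in E^\times$ and $m\geq2$. Put $\mathfrak a=\varepsilon^{m-1}R$. By induction, $H$ surjects onto $SL_2(R/\mathfrak a)$. The kernel is $1+\varepsilon^{m-1}\mathfrak k$, where $\mathfrak k$ is an $SL_2(E)$-stable additive subgroup of $\mathfrak{sl}_2(E)$.

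Suppose $\mathfrak k$ contains a non-scalar matrix. The lower left entries $\gamma$ of the elements $X\in\mathfrak k$ form a nonzero additive group stable under multiplication by squares, so they fill $E$. Put $\delta_b=\operatorname{Ad}u^+(b)-1$. Then
$$\delta_b\delta_1X=-2b\gamma E_{12}\quad(p\text{ odd}),\qquad \delta_bX=b\gamma(1+bE_{12})\quad(p=2).$$
In both cases $\mathfrak k\supset E\cdot E_{12}$. The conjugates of this line generate $\mathfrak{sl}_2(E)$ additively, so $H=SL_2(R)$.

Now suppose that the kernel consists of scalars. We derive a contradiction. Take $t\in L^\times$ with $t^2\ne1$, and $h\in H$ congruent to $\operatorname{diag}(t,t^{-1})$ modulo $\mathfrak a$. For $a\in L^\times$ we have $hu^+(a)h^{-1}=c_au^+(t^2a)$ with $c_a$ scalar. That is,
$$hE_{12}h^{-1}=a^{-1}(c_a-1)+c_at^2E_{12}.$$
The left side does not depend on $a$, so $c_a=1$, and $h$ is upper triangular. Using $u^-(zL)$ in the same way shows that $h$ is diagonal.

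If $g\in H$ is diagonal, respectively antidiagonal, modulo $\mathfrak a$, then $gh=ch^{\pm1}g$ with $c\in1+\mathfrak a$. Comparing entries shows that $g$ is exactly diagonal, respectively antidiagonal.

So $H$ contains matrices $\operatorname{diag}(v,v^{-1})$, with $v$ representing each unit of $R/\mathfrak a$. Raising these to suitable powers of $p$ gives all $v\in E^\times$. Conjugating by them shows that $u^+(E)$ and $u^-(zE)$ lie in $H$.

If $m=2$, the matrix $u^+(1)u^-(-z/z_0)u^+(1)$ has diagonal entries $-\varepsilon/z_0$. It is antidiagonal modulo $\mathfrak a$ but not antidiagonal, a contradiction.

If $m\ge3$, put $P=\{b:u^+(b)\in H\}$. It contains $E$. Conjugating $u^-(zE)$ by an antidiagonal element shows that it contains some $\varepsilon'\equiv\varepsilon\pmod{\mathfrak a}$. It is a module over the ring $R_0\supset E$ generated by the squares of the elements $v$ above. Taking $v\equiv1+\varepsilon$ gives $R_0=R$ for odd $p$, and $R_0\supset E[\varepsilon^2]$ for $p=2$. In both cases $P\supset R_0+R_0\varepsilon'=R$. So $u^+(\mathfrak a)\subset H$, a contradiction.

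**General $R$.** Write $R=\prod R_a$ with $R_a$ local. The residue fields are $L(z_a)$, where the $z_a$ have distinct minimal polynomials over $L$. Each $SL_2(R_a)$ is perfect, and its only simple quotient is $PSL_2(L(z_a))$.

An isomorphism between two such quotients that respects the generators has the form $u^\pm(y)\mapsto u^\pm(c^{\pm1}\sigma(y))$, with $\sigma$ a field isomorphism. This forces $c=1$, $\sigma|_L=1$ and $\sigma(z_a)=z_b$, so $a=b$. Apply Lemma 3.1. ∎

For a finite group $G\subset GL(V)$, put
$$\mathcal N=\{N\in\operatorname{End}V:\ N\ne0,\ N^2=0,\ 1+LN\subset G\}.$$

Let $N,M\in\mathcal N$. The element $z=NM+MN$ commutes with both, and equals $NM$ on $\operatorname{im}N$. Write $V=V_0\oplus V_1$, with $z$ nilpotent on $V_0$ and invertible on $V_1$.

On $V_1$, the operators $z^{-1}NM$, $N$, $z^{-1}M$, $z^{-1}MN$ are matrix units $E_{11},E_{12},E_{21},E_{22}$ over $R=L[z|_{V_1}]$. We have $V_1\ne0$ exactly when $NM$ is not nilpotent. Let $N_1$ equal $N$ on $V_1$ and $0$ on $V_0$.

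**Lemma 3.3.** *If $NM$ is not nilpotent, then $\langle1+LN,1+LM\rangle$ contains $SL_2(R)$, acting trivially on $V_0$. In particular $1+RN_1\subset G$, $N_1\in\mathcal N$ and $N-N_1\in\mathcal N\cup\{0\}$. Also $\operatorname{rk}N_1\le\operatorname{rk}M$.*

*Proof.* By Lemma 3.2, the group acts on $V_1$ as the perfect group $SL_2(R)$. It acts on $V_0$ as a $p$-group, since $N$ and $M$ generate a nilpotent algebra there. Take the last term of its derived series. Finally, both $N$ and $M$ have rank $\frac12\dim V_1$ on $V_1$. ∎

For $N\in\mathcal N$ with image $I$, write $\varphi_N(M)=NM|_I\in\operatorname{End}I$.

**Lemma 3.4.** *Let $N\in\mathcal N$ have minimal rank, and suppose that $\varphi_N(M)$ is not nilpotent for some $M\in\mathcal N$. Then*
$$\mathcal A=\{\varphi\in\operatorname{End}I:\ 1+L\varphi N\subset G\}$$
*is a finite field. It contains every non-nilpotent $\varphi_N(M)$ with $M\in\mathcal N$.*

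*Proof.* The set $\mathcal A$ is a finite $L$-space containing $1$. By minimality, its nonzero elements are invertible.

If $\varphi_N(M)$ is not nilpotent, minimality gives $N=N_1$ in Lemma 3.3, so $\varphi_N(M)\in\mathcal A$. The same lemma provides $M_0=E_{21}\in\mathcal N$, with $NM_0|_I=1$ and $V=I\oplus M_0I\oplus V_0$.

For $0\ne\varphi\in\mathcal A$, apply Lemma 3.3 to the pair $(\varphi N,M_0)$. It gives $L[\varphi]\subset\mathcal A$, so $L[\varphi]$ is a field. It also gives an element of $G$ acting as $\varphi$ on $I$, as $M_0\varphi^{-1}N$ on $M_0I$, and as $1$ on $V_0$. This element conjugates $\psi N$ to $\varphi\psi\varphi N$. Hence
$$\varphi\psi\varphi\in\mathcal A\quad\text{for all }\varphi,\psi\in\mathcal A.\tag{2}$$

Let $\varphi_1,\dots,\varphi_m$ be an $L$-basis of $\mathcal A$, and let $\mathcal B$ be the finite $L$-algebra they generate. Put $X=\sum y_a\varphi_a\in\mathcal B\otimes_L L[y_1,\dots,y_m]$. By (2) and its polarisation, all powers of $X$ lie in $\mathcal A\otimes L[y]$. So the minimal polynomial of $X$ over $L(y)$ has degree $m'\le m$.

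This polynomial divides the characteristic polynomial of left multiplication by $X$ on $\mathcal B\otimes L(y)$, which is monic and homogeneous. By Gauss's lemma, its constant term is a form of degree $m'$ in $y$ that divides the determinant of this multiplication. The form therefore has no nontrivial zero in $L^m$. Chevalley's theorem gives $m\le m'$.

So the powers of $X$ span $\mathcal A\otimes L(y)$, and $\mathcal A$ is commutative. Each $\varphi\in\mathcal A$ is a sum of squares in the field $L[\varphi]$. By (2), $\mathcal A$ is closed under multiplication. ∎

## 4. Proofs of Theorems A and B

Let $V$ be basic and $G=\rho(A)$.

Suppose first that $d=2$, $o=5$ and $p$ is odd. By the proof of Lemma 2.1(a), $G$ is generated by two adjacent $s_i$. Its projective image is a nontrivial quotient of the $(2,3,5)$ triangle group $\mathfrak A_5$. Hence $G_V\cong SL_2(5)$. We exclude this case until the proof of Theorem B.

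When $\mathbf S$ is $Sp(V)$ or $SO(V)$, let $B$ be the invariant bilinear form. Call $N$ *alternating* if $B(Nv,v)=0$ for all $v$. The *special case* is the case where $\mathbf S=Sp(V)$, $d\geq4$ and $p=2$.

**Lemma 4.1.** *There is a finite field $L$ with $|L|\ge4$ for which $\mathcal N\neq\emptyset$. In the special case, $\mathcal N$ contains a non-alternating element.*

*Proof.* **Case $o\ge7$, or $(o,p)=(5,2)$.** The projective image of the three-strand braid group on $U_2$ is irreducible and generated by two elements of order $o$. By Dickson's theorem, the commutator subgroup acts as $SL_2(L)$ for some $L$ with $|L|\ge4$.

The restriction of $V$ to an edge is a sum of characters and copies of $U_2$, and $U_2$ occurs for some edge. For such an edge, each nonzero nilpotent element of $\mathfrak{sl}_2(L)$ gives an element of $\mathcal N$.

The operator $e_i-e_l$ vanishes on the characters and has trace zero on $U_2$. So it lies in the span of $\mathcal N$, for every edge. In the special case, suppose that all of $\mathcal N$ is alternating. Then the quadratic form $B(e_iv,v)$ does not depend on $i$. By Proposition 2.3 it is nonzero, and $\lambda_i(t)$ multiplies it by $t$. So $Sp(V)$ preserves it, which is absurd.

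**Case $o=6$.** Take $L=\mathbb F_p$ and an edge with $D\neq0$. Put
$$a=e_ie_l(1-e_i),\qquad b=(1-e_i)e_le_i.$$
These lie in $\mathfrak J$. We have $a-b=CD\ne0$, since $C$ is invertible, and $D^2=ab+ba$. Also
$$g=s_i^3s_l^3=(C-D)(C+D)=1+2(a-b)-2D^2.$$
If $ab=ba=0$, then $g-1\in\mathcal N$.

Otherwise $ab-ba\neq0$, because $ab$ and $ba$ lie in different diagonal blocks for $e_i$. Since $\mathfrak J^3=0$, the commutator of $g$ and $s_igs_i^{-1}$ is $1+4(\xi-\xi^{-1})(ab-ba)$. Subtracting $1$ gives an element of $\mathcal N$.

**Case $o=5$, $p$ odd.** Here $d\geq3$ and $\Delta$ is triangle-free. Take a path as in Lemma 2.1(a). The four-strand braid group is primitive on $U_3$, because an element of order $5$ cannot permute three lines nontrivially.

By Wagner's theorem, its commutator subgroup acts on $U_3$ as $SL_3(q')$ or $SU_3(q')$. Here $q'>3$, since $PGL_3(3)$ and $PGU_3(3)$ have order prime to $5$. The commutator subgroup acts on $U_2$ through $SL_2(5)$, so the kernel of that action has the same image on $U_3$.

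A transvection subgroup $1+\mathbb F_{q'}N_0$ of this image acts on $U_3^\dagger$ as $1-\mathbb F_{q'}{}^t\!N_0$. So we may take $L=\mathbb F_{q'}$. ∎

**Proposition 4.2.** *There is $N\in\mathcal N$ of minimal rank for which $1+kN$ is a long root subgroup of $\mathbf S$, and Lemma 3.4 applies to $N$.*

*Proof.* Let $N\in\mathcal N$ have rank $r$ and image $I$. The unipotent group $1+LN$ lies in $\mathbf S$. In the symplectic case it follows that $B(Nu,v)$ is symmetric. In the orthogonal case, with quadratic form $Q$, the identities $Q(v+aNv)=Q(v)$ for $a\in L$ show that $N$ is alternating and $I$ is totally singular.

Choose $V=I\oplus V'\oplus I'$ with $\ker N=I\oplus V'$. If there is a form, take $I'$ totally isotropic or singular, take $V'=(I+I')^\perp$, and use dual bases of $I$ and $I'$. Then $N:I'\to I$ has an invertible matrix $P$. Call an $r\times r$ matrix *admissible* if it is arbitrary, symmetric or alternating, according as $\mathbf S$ is $SL$, $Sp$ or $SO$. Thus $P$ is admissible.

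If $M$ is $\mathbf S$-conjugate to an element of $\mathcal N$, then $\varphi_N(M)=PY$, where the block $Y:I\to I'$ of $M$ is admissible. Conversely, an admissible $Y$, extended by zero, defines a square-zero operator $M_Y$. Witt's theorem gives the following.

- For $SL$ and $Sp$, the $\mathbf S$-class of $M_Y$ is determined by its rank and, in the special case, by whether it is alternating.
- For $SO$, the operator $M_Y$ is $\mathbf S$-conjugate to $N$ when $Y$ is invertible. If $V'=0$, this uses that $I$ and $I'$ lie in the same family, since $r$ is even.

*In the special case, some element of minimal rank is non-alternating.* Suppose not. Let $M_0$ have the minimal rank $r_0\geq2$. Let $N$ have least rank among the non-alternating elements of $\mathcal N$; we may take $P=1$.

The second coefficient of the characteristic polynomial of $NM$ is a quadratic function of $M$. For alternating $Y$, its value at $M_Y$ is $\sum_{a<b}Y_{ab}^2$. This is nonzero for some $Y$ of rank $r_0$. By Lemma 2.2, some $G$-conjugate $M$ of $M_0$ has $NM$ non-nilpotent.

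In Lemma 3.3, $N_1$ then has rank $r_0$, so it is alternating. Hence $N-N_1\in\mathcal N$ is non-alternating of smaller rank, a contradiction.

Now fix $N$ of minimal rank $r$, non-alternating in the special case. Let $\mathcal C$ be its $G$-class, and put $\mathcal J=\{PY: Y\text{ admissible}\}$.

There is a nonzero linear form $\tau$ on $\mathcal J$ that vanishes on nilpotent elements. For $SL$ and $Sp$, take $P=1$ and let $\tau$ be the trace. For $SO$, use
$$\det(y-PY)=\det P\cdot\operatorname{Pf}(yP^{-1}-Y)^2,$$
and let $\tau$ be the coefficient of $y^{r/2-1}$ in the Pfaffian.

Suppose a linear form $\ell$ on $\mathcal J$ vanishes on all non-nilpotent $\varphi_N(M)$ with $M\in\mathcal C$. Then $(\ell\tau)\circ\varphi_N$ vanishes on $\mathcal C$. By Lemma 2.2, $\ell\tau$ vanishes on all invertible elements of $\mathcal J$. So $\ell=0$.

Thus these non-nilpotent elements exist and span $\mathcal J$. By Lemma 3.4 they lie in a finite field, so they are polynomials in a single matrix. Hence $\dim\mathcal J\le r$.

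But $\dim\mathcal J$ is $r^2$, $r(r+1)/2$, or $r(r-1)/2$ with $r$ even. So $r=1$, $1$ or $2$ respectively. In each case $1+kN$ is a long root subgroup. ∎

**Proposition 4.3.** *The group $G_V$ is conjugate to $SL_d(q')$, $SU_d(q')$, $Sp_d(q')$ or $\Omega_d^\pm(q')$, for some $q'\ge4$. In the last case $d\geq 10$ is even.*

*Proof.* Keep $N$ and $\mathcal C$ as above. Let $\mathfrak s$ be the span of the $\mathbf S$-class of $N$. It carries an invariant symmetric bilinear form $\kappa$ such that $\varphi_N(M)$ is the scalar $\kappa(N,M)$. In rank one, $\kappa$ is the trace form. In the orthogonal case $\mathfrak s\subset\Lambda^2V$, and $\kappa=-\Lambda^2B$.

The field $\mathcal A$ of Lemma 3.4 consists of scalars; call it $E=\mathbb F_{q'}$. Write $x_M(a)=1+aM$. By conjugation, $x_M(E)\subset G$ for all $M\in\mathcal C$, and $\kappa(\mathcal C,\mathcal C)\subset E$. Put
$$G_0=\langle x_M(E):M\in\mathcal C\rangle\trianglelefteq G.$$

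Call $M\in\mathcal C$ *opposite* to $N$ if $\kappa(N,M)\ne0$. The opposite elements span $\mathfrak s$. To see this, apply Lemma 2.2 to $\ell\cdot\kappa(N,-)$, where $\ell$ is a linear form vanishing on them, and use that the $\mathbf S$-class is an irreducible variety.

For opposite $M$, grade $V$ by placing $\operatorname{im}N$, $\ker N\cap\ker M$ and $\operatorname{im}M$ in degrees $1$, $0$ and $-1$. Let $h_M$ be the corresponding cocharacter. Then $h_M(E^\times)\subset\langle x_N(E),x_M(E)\rangle\cong SL_2(E)$.

*Step 1: a lower bound.* Let $\mathbf R_N$ be the unipotent radical of the normaliser of $x_N(k)$ in $\mathbf S$. This normaliser is the parabolic subgroup fixing $\operatorname{im}N\subset\ker N$.

Fix an opposite $M$ and its grading. Taking the degree-one component defines a homomorphism $\eta$ from $\mathbf R_N$ onto a subspace $\mathfrak q\subset\operatorname{End}V$, with kernel $x_N(k)$. The element $h_M(t)$ acts on $\mathfrak q$ as the scalar $t$.

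Any opposite $M'$ equals $c\,uMu^{-1}$, with $c\in k^\times$ and $u\in\mathbf R_N$. Its component of degree $-1$ is $c[\eta(u),M]$. The map $Y\mapsto[Y,M]$ is injective in degree one, and the $M'$ span $\mathfrak s$. So the resulting elements $\eta(u)$ span $\mathfrak q$.

For $t\in E\setminus\{0,1\}$, the element
$$h_{M'}(t)h_M(t)^{-1}=u\,h_M(t)u^{-1}h_M(t)^{-1}$$
lies in $G_0\cap\mathbf R_N$, and $\eta$ sends it to $(1-t)\eta(u)$. Therefore $\eta(G_0\cap\mathbf R_N)$ spans $\mathfrak q$. It is an $E$-subspace, being stable under $h_M(E^\times)$. Hence
$$|G_0\cap\mathbf R_N|\ge q'^{\,\dim\mathbf R_N}.\tag{3}$$

Using $h_M(k^\times)$ instead shows that the group generated by all $x_{N'}(k)$, $N'\in\mathcal C$, contains $\mathbf R_N$. The same statements hold for the opposite unipotent radical $\mathbf R_M$. So the groups $x_{N'}(k)$ generate $\mathbf S$.

*Step 2: an upper bound.* The group $\mathbf S$ acts nontrivially on $\bar{\mathfrak s}=\mathfrak s/\operatorname{rad}\kappa$, since $h_M(t)$ multiplies $N$ by $t^2$. Its image $\bar S$ is therefore the abstract simple group $\mathbf S/Z(\mathbf S)$.

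Choose a basis of $\bar{\mathfrak s}$ from $\mathcal C$. Since $\kappa(\mathcal C,\mathcal C)\subset E$, all elements of $\mathcal C$ have coordinates in $E$. So $G$ acts by matrices over $E$.

For $N'\in\mathcal C$, the matrix of $x_{N'}(a)$ is a polynomial in $a$ of degree at most $2$, with entries in $E$ when $a\in E$. Its coefficients therefore have entries in $E$. So the entrywise $q'$-th power map sends $x_{N'}(a)$ to $x_{N'}(a^{q'})$. By Step 1, it is an automorphism of $\bar S$.

Every automorphism of $\bar S$ is a product of inner, graph and field automorphisms [St, Theorem 30]. Ours preserves a long root subgroup, so it does not involve the exceptional graph automorphism of $Sp_4$. Its action on $x_N(k)$ shows that the field automorphism is $a\mapsto a^{q'}$.

It therefore lifts to a Frobenius map $\Phi$ of $\mathbf S$, defining an $\mathbb F_{q'}$-structure. As $Z(\mathbf S)$ has order prime to $p$, we have $\Phi(x_{N'}(a))=x_{N'}(a^{q'})$. So $G_0\subset O^{p'}(\mathbf S^\Phi)$, the subgroup generated by the $p$-elements of $\mathbf S^\Phi$. The latter is one of the quasisimple groups in the statement.

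*Step 3: equality.* The connected unipotent group $\mathbf R_N$ is $\Phi$-stable and has $q'^{\,\dim\mathbf R_N}$ fixed points. By (3), $G_0$ contains $\mathbf R_N^\Phi$, and likewise $\mathbf R_M^\Phi$.

These two groups generate a subgroup normalised by the fixed points of both opposite parabolic subgroups, and hence by $\mathbf S^\Phi$. So $G_0=O^{p'}(\mathbf S^\Phi)$.

The image of $G$ in $\bar S$ lies in $\bar S^\Phi$, which is abelian modulo the image of $G_0$. So $[G,G]\subset k^\times G_0$, and $G/G_0$ is nilpotent. Its abelianisation is cyclic, so $G/G_0$ is cyclic. As $G_0$ is perfect, $G_V=[G,G]=G_0$. ∎

**Lemma 4.4.** *Let $\rho':A\to GL(V)$ agree with $\rho$ on $\Gamma$ modulo scalars, and let $\rho'(s_i)$ have eigenvalues $\{1,\xi'\}$. Then $\rho'(s_i)=c\rho(s_i)$ for all $i$, with $(\xi',c)=(\xi,1)$ or $(\xi^{-1},\xi^{-1})$.*

*Proof.* For $a\in A$, the element $\rho(a)^{-1}\rho'(a)$ centralises $G_V$ modulo scalars. Since $G_V$ is perfect and irreducible, this element is a scalar. These scalars form a character of $A$. Now compare eigenvalues. ∎

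**Proof of Theorem A.** Let $G_V$ be as in Proposition 4.3. For $\sigma\in\operatorname{Gal}(k/\mathbb F_p)$, the $\sigma$-twist of its natural module is isomorphic to that module or its dual exactly when $\sigma$ fixes $\mathbb F_{q'}$ [KL, §5.4].

By Lemma 4.4, such a $\sigma$ fixes $F_0$, and $V^\sigma\cong V$ or $V^\dagger$ accordingly. So $q'=q$. The same lemma shows that $V\cong V^\dagger$ exactly when the natural module is self-dual. This distinguishes the four cases.

In the orthogonal case, choose a basis in which $G_V$ and the form are defined over $\mathbb F_q$. Apply Lemma 4.4 to $\mathrm{Fr}\circ\rho$. It shows that $\mathrm{Fr}$ preserves the two eigenspaces of $s_i$ if $\alpha\in\mathbb F_q$, and exchanges them otherwise.

These eigenspaces are complementary maximal totally singular subspaces. They lie in the same family exactly when $d/2$ is even. The form has plus type exactly when $\mathrm{Fr}$ preserves each family. This gives the sign. ∎

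**Proof of Theorem B.** By Lemma 3.1, it suffices to show that basic modules $V,V'$ giving the same simple quotient of $\Gamma$ lie in one orbit.

The exceptional module is unique when it exists. In that case $p\ne2,5$, so no other $G_V$ has quotient $\mathfrak A_5$.

The remaining simple groups have characteristic $p$, with $q\ge4$, and with $d\ge10$ in the orthogonal case. There are no isomorphisms between different members of this list. Their automorphisms are induced by semilinear maps and duality, except for the graph automorphisms of $Sp_4(q)$ with $q$ even [KL, Chapter 2]. Outside that exception, Lemma 4.4 puts $V$ and $V'$ in the same orbit.

For even $q$, the group $Sp_4(q)$ is self-normalising in $PGL_4(k)$. So both projective representations map $A$ onto $Sp_4(q)$. The automorphism relating them matches the two images of $s_i$, because these are determined by their conjugation action on the image of $\Gamma$.

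Both images have eigenvalues $(t,t,t^{-1},t^{-1})$ with $t^2=\xi$, so they lie in short root subgroups $SL_2$. An exceptional automorphism sends such an element into a long root $SL_2$, whose elements have eigenvalue $1$. So this case does not occur. ∎

## 5. Type B and Ariki–Koike algebras

Let $\Delta$ be the $n$-cycle, and let $M$ be a simple $\mathcal H$-module. Since $\hat A/A\cong\mathbb Z$, Clifford theory gives two facts.

- $M|_A$ is a sum of $m$ non-isomorphic simple modules, permuted cyclically by $T$. The minimal polynomial of $T$ is then a polynomial in $T^m$. Also $m\mid n$, because $\pi^n$ is central.
- Two simple $\mathcal H$-modules with a common $A$-summand differ only by multiplying $T$ by a scalar.

**Lemma 5.1.** *Let $M$ be a simple $\mathcal H^f$-module such that $M|_A$ contains an exterior module $\Lambda^jW$. Then $W$ is the restriction of a simple $\mathcal H^f$-module.*

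*Proof.* On $W$ write $e_i=u_i\otimes f_i$. The $u_i$ span $W$, so $n\ge\dim W\ge4$. Adjacent $e_i$ are distinct, since edges are conjugate. For adjacent $i,l$, relation (1) then gives
$$f_i(u_l)f_l(u_i)=-\xi/(\xi-1)^2.$$

For non-adjacent $i\neq l$, either $e_ie_l=0$ or $e_i=e_l$. In the second case $i$ and $l$ have the same neighbours, so $n=4$ and $\dim W\le3$. Hence $e_ie_l=0$.

The trace of a word in the $e_i$ therefore depends only on the constant above and on the two products of the $f_i(u_{i\pm1})$ around the cycle. It is invariant under rotation. So $W$ is $\pi$-stable and extends to an $\mathcal H$-module. After rescaling $T$, we have $M\cong\Lambda^jW$.

Since $T$ commutes with $s_2,\dots,s_{n-1}$, and $f_i(u_{i+1})\neq0$, there is one scalar $c$ with $Tu_i=cu_i$ and $f_iT=cf_i$ for $2\le i\le n-1$.

Since $Ts_1T$ commutes with $s_1$, it preserves $ku_1$. Expanding gives $g(T)u_1=0$ for a monic quadratic $g$. Applying $f_2$ gives $g(c)=0$.

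The span of $u_1,\dots,u_{n-1},Tu_1$ is invariant, so it is $W$. Therefore $(T-c)W$ is spanned by $(T-c)u_1$. Thus $T=c(1+X)$ with $\operatorname{rk}X\le1$.

The operators $1+X$ and $\Lambda^j(1+X)$ have the same minimal polynomial. So letting $T$ act on $W$ as $c^j(1+X)$ gives an $\mathcal H^f$-module. ∎

**Proof of Theorem C.** The image in question is the image of $\Gamma$ on the sum of all simple $\mathcal H^f$-modules. One-dimensional $A$-summands contribute nothing. By Lemma 5.1, the action on an exterior summand factors through the action on a basic one. Apply Theorem B. ∎

The action of $\mathcal G$ can be read from formal characters. Put $X_1=T$ and $X_{i+1}=\alpha^{-1}s_iX_is_i$. Let $\operatorname{ch}M$ be the multiset of joint generalised eigenvalues $(a_1,\dots,a_n)$ of these commuting elements. A simple module is determined by $\operatorname{ch}M$, and each $a_i$ is a power of $\alpha$ times an eigenvalue of $T$ [Gr, §§4–5].

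Extend the twists to $\mathcal H$-modules by letting $T$ act as ${}^tT^{-1}$ on $M^\dagger$ and as $\sigma(T)$ on $M^\sigma$. From the definition of the $X_i$:

- the twist $\dagger$ inverts every $a_i$;
- the twist $\sigma$ sends $a_i$ to $\sigma(a_i)$;
- multiplying $T$ by $c$ sends $a_i$ to $ca_i$.

So if $M|_A$ and $M'|_A$ are simple and $g\in\mathcal G$, then
$$(M|_A)^g\cong M'|_A\iff \operatorname{ch}M'=c\cdot g(\operatorname{ch}M)\ \text{ for some }c\in k^\times.\tag{4}$$

Now take $f=(T-\beta)(T+1)$, with any $\beta\in k^\times$. Then $M|_A$ is simple, except possibly when $\beta=1$ and $n$ is even. Put
$$K=\mathbb F_p(\alpha,\beta),\qquad \mathbb F_{q_0}=\mathbb F_p(\alpha+\alpha^{-1},\beta+\beta^{-1}).$$
Let $\epsilon$ be the $q_0$-power map. Note that $[K:\mathbb F_{q_0}]\le2$.

**Corollary 5.2.** *Suppose that $V=M|_A$ is basic and that $T$ is not scalar on $M$. In Theorem A:*

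1. *If $K=\mathbb F_{q_0}$, then $q=q_0$, and case 2 does not occur.*
2. *If $\epsilon$ inverts both $\alpha$ and $\beta$, then $q=q_0$, and case 1 does not occur.*
3. *Otherwise $q=q_0$ if $V^\epsilon\cong V$ or $V^\dagger$. If not, then $q=q_0^2$, and case 2 does not occur.*

*If $T$ is scalar, so that $M$ is a module of type $A_{n-1}$, the same holds with $\beta$ omitted.*

*Proof.* If $V^\sigma\cong V$ or $V^\dagger$, then (4) gives $c\{\sigma(\beta)^{\pm1},-1\}=\{\beta,-1\}$. So $\sigma(\beta)=\beta^{\pm1}$, and $\mathbb F_{q_0}\subset\mathbb F_q$.

The entries of $\operatorname{ch}M$ lie in $\beta\alpha^{\mathbb Z}\cup-\alpha^{\mathbb Z}$. So $\operatorname{Gal}(k/K)$ fixes $V$, and in the second case so does $\epsilon\dagger$. The assertions follow. If $T$ is scalar, rescale it to $-1$. ∎

In the semisimple case, $\dagger$ is transposition of bipartitions, and the exterior modules are hooks. Theorem C and Corollary 5.2 then give the field cases of [E1], and show that they persist without semisimplicity.

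## 6. Complements

### Two corrections

Both concern bipartitions $\lambda=\lambda'$ in the lists of the 2017 arXiv version of [E1].

*Characteristic two.* These lists give a symplectic group whenever $p=2$. For a non-hook $\lambda=(\mu,\mu')$ the group is in fact orthogonal. The first example is $([2,1],[2,1])$.

To see this, write $V_\lambda=V'\oplus V''$, according to the component of a tableau that contains $n$. The invariant form $B$ of [E1] pairs a tableau only with its transpose. So both summands are totally isotropic. They are stable under $s_1$ and $s_2$, as $n\geq4$.

The adjoint of $e_i$ is $1-e_i$. Hence, for $v=v'+v''$ and $i=1,2$, we have $B(e_iv,v)=B(v',v'')$. Conjugating by $\pi$ shows that the quadratic form $B(e_iv,v)$ does not depend on $i$. Each $s_i$ multiplies it by $\xi$, so $\Gamma$ preserves it.

*The Witt type.* The lists give only plus type. Take $p$ odd and $\lambda=([3,1],[2,1,1])$, in case 2 of Corollary 5.2. The form is symmetric and $d=630$. Theorem A gives $\Omega^-_{630}(q_0)$.

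### Characteristic zero

The non-semisimple question in [BMM] is also raised over $\mathbb C$.

**Corollary 6.1.** *Over $\mathbb C$, assume (H), allowing $o=\infty$. Let $V$ be basic with $(d,o)\neq(2,5)$. Then the Zariski closure of $\rho(\Gamma)$ is $SL(V)$, $Sp(V)$ or $SO(V)$.*

*Proof.* Section 2 does not use the finiteness of $G$, and holds over $\mathbb C$. By Lemma 2.2, the Lie algebra of the closure is an ideal of the simple Lie algebra of $\mathbf S$. So the closure is either $\mathbf S$ or finite.

Suppose it is finite. Then $G$ is finitely generated with finite commutator subgroup, so it is finite modulo its centre, which consists of scalars. This is impossible in each case.

- For $o\ge7$, no finite irreducible subgroup of $PGL_2(\mathbb C)$ is generated by elements of order $o$.
- For $o=6$, the proof of Lemma 4.1 gives a nontrivial unipotent element.
- For $o=5$, Lemma 2.1(a) would give a finite primitive group of rank $3$ generated by reflections of order $5$. The Shephard–Todd list contains none. ∎
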